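\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{numlemma}{Numerical Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Lattice quantizers for all real exponents]
{The optimal 3D lattice quantizer is BCC or FCC for every real exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C07, 94A29, 52A40}
\keywords{Lattice quantization, Voronoi moments, Bain path, Selling parameters}

\begin{document}
\begin{abstract}
For every real $p$ we determine the three-dimensional lattices of
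covolume one that optimize the $p$th moment of the Voronoi cell, taken
to be logarithmic at $p=0$ and renormalized for $p\le-3$. There is a
single threshold $p_*\in(-2.998,-2.995)$. The body-centered cubic
lattice is the only optimizer above it, and the face-centered cubic
lattice is the only optimizer below it. This extends Luo's theorem for
$p\ge1$ to its exact range of validity.
\end{abstract}
\maketitle

\section{Introduction}
Let $L\subset\R^3$ be a full-rank lattice, with Voronoi cell $V(L)$ and
covolume $|L|$. For $|L|=1$ and $p>-3$, its moment of order $p$ is
\[
 E_p(L)=\int_{V(L)}|x|^p\,dx .
\]
A good quantizer makes $E_p$ small when $p>0$ and large when $p<0$.
To include $p=0$ and $p\le-3$, let $B_L$ be the ball of volume $|L|$
centered at the origin. For $f\in C^1(0,\infty)$ put
\[
 J_f(L)=\int_{\R^3}\bigl(\one_{V(L)}-\one_{B_L}\bigr)(x)\,f(|x|^2)\,dx .
\]
The integrand vanishes near the origin. Write $J_p$ for $J_f$ with
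$f(s)=s^{p/2}/p$, or $f(s)=\frac12\log s$ if $p=0$. At covolume one,
and up to additive constants,
\begin{equation}\label{eq:polar}
 J_p=\frac{E_p}p\quad(p>-3,\ p\ne0),\qquad
 J_p=\frac1{p(p+3)}\int_{S^2}\varrho_L^{\,p+3}\quad(p\ne0,-3),
\end{equation}
where $\varrho_L$ is the radial function of $V(L)$. Since
$J_p(tL)=t^{p+3}J_p(L)$, the choice of covolume does not affect the
optimal shape.

The \emph{Bain path} is the family
\[
 \Lambda_\kappa=\operatorname{span}_\Z\{(2,0,0),\,(0,2,0),\,(1,1,\sqrt\kappa)\},
 \qquad1\le\kappa\le2 .
\]
It runs from the body-centered cubic (BCC) lattice $\Lambda_1$ to the
face-centered cubic (FCC) lattice $\Lambda_2$. Let $\mathcal B$ and
$\mathcal F$ be the sets of lattices of covolume one similar to
$\Lambda_1$ and $\Lambda_2$, respectively.

\begin{theorem}\label{thm:main}
There is a number $p_*$, with $-2.998<p_*<-2.995$, such that for every
$p\in\R$
\[
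 \operatorname*{argmin}_{|L|=1}J_p(L)=
 \begin{cases}
 \mathcal B,&p>p_*,\\
 \mathcal B\cup\mathcal F,&p=p_*,\\
 \mathcal F,&p<p_*.
 \end{cases}
\]
\end{theorem}

Luo~\cite[Theorem~1.1]{Luo} proved, with computer assistance, that
$\operatorname{argmin}_{|L|=1}E_p=\mathcal B$ for $1\le p<\infty$, as
conjectured by Graf and Luschgy~\cite[Conjecture~8.17]{GL}. We use his
theorem for $p\ge2$ and prove Theorem~\ref{thm:main} for all $p<2$.
The statement is new for $p<1$. For $1\le p<2$ our argument is a second
proof, which can be checked by hand.

In particular, BCC minimizes $E_p$ for every $p>0$, and it minimizes
$\int_{V(L)}\log|x|\,dx$. It maximizes the Newtonian potential of the
cell at its center ($p=-1$) and the mean radius of the cell ($p=-2$).
It is not optimal for all finite moments, because FCC is better on the
short interval $(-3,p_*)$. By~\eqref{eq:polar}, the theorem also solves
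the isoperimetric problem among lattice Voronoi cells for the dual
volumes of Lutwak~\cite{Lutwak}.

The main step applies to a much larger class of costs.

\begin{theorem}\label{thm:bain}
Let $f'$ be positive, strictly decreasing and convex on $(0,\infty)$.
Then $J_f$ attains its minimum among lattices of any given covolume,
and every minimizer is similar to $\Lambda_\kappa$ for some
$\kappa\in[1,2]$.
\end{theorem}

For example, take $f(s)=-e^{-ts}$ with $t>0$. Then a lattice of given
density with the least decoding error on the Gaussian channel lies on
the Bain path, whatever the noise level.

The case $p=2$ of Theorem~\ref{thm:main} is due to Barnes and
Sloane~\cite{BS}. Like them, we study the minimizers through the
Selling parameters. Bourne, Cagnetti and Roper~\cite{BCR} showed that
BCC is a local minimizer for $p\ge1$ and a global one for $p$ close to
$2$. They also showed that tetragonal critical points bifurcate from
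FCC at $p=2$. Quantization of order zero was introduced in~\cite{GL0},
and negative orders are studied in~\cite{KN}.

Among lattice cells, the BCC cell is also optimal for surface
area~\cite{CN,HS} and for the first positive Neumann
eigenvalue~\cite{DL}. An exchange between BCC and FCC was recently
established for the Epstein zeta function by Qiu, Cheng, Hao and
Liu~\cite{QCHL}. In that problem duality fixes the threshold, whereas
here it has to be located by an estimate.

\paragraph{Outline of the proof.}
\begin{enumerate}
\item \emph{Facet means.}
Section~\ref{sec:geometry} expresses the first variation of $J_f$
through the means of $f(|x|^2)$ over the seven pairs of facets. At a
minimizer these means satisfy the equations~\eqref{eq:critical}.

\item \emph{Comparison of facets.}
Section~\ref{sec:facets} compares different facets of one cell. Two
inequalities force opposite Selling parameters to be equal, and a third
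forces tetragonal symmetry. This proves Theorem~\ref{thm:bain}.

\item \emph{Comparison along the Bain path.}
Section~\ref{sec:path} shows that two lattices on the path change order
at most once as $p$ varies. It is then enough to treat $p=p_*$. We do
so by perturbing from $p=-3$, where the derivative along the path is
an elementary function.

\item \emph{Location of the threshold.}
Section~\ref{app} encloses $p_*$ using closed formulas at
$p=-4,-5,-6,-7$ and the sign of a fourth difference.
\end{enumerate}

\section{Selling coordinates and the facet means}\label{sec:geometry}

We recall the standard description of the cell; see~\cite{CS},
\cite[Sect.~2]{Luo} and~\cite[Sect.~3]{CN}. Every lattice has a basis
$t_1,t_2,t_3$ for which, with $t_0=-t_1-t_2-t_3$, the six conorms
$\rho_{ij}=-t_i\cdot t_j$ are nonnegative. Write
\[
 (a,b,c)=(\rho_{01},\rho_{02},\rho_{03}),\qquad
 (a',b',c')=(\rho_{23},\rho_{13},\rho_{12}),
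\]
and $P_a=aa'$, $P_b=bb'$, $P_c=cc'$. As a subscript, a conorm stands for
its index pair. By relabelling the $t_i$ we can permute the three pairs
of opposite conorms, and we can exchange primed and unprimed letters in
any two pairs at once. We use all formulas together with their
relabellings. The Gram determinant $\Delta=|L|^2$ satisfies
\begin{equation}\label{eq:det}
\begin{aligned}
 \Delta&=(a+a')(P_b+P_c)+(b+b')(P_a+P_c)+(c+c')(P_a+P_b)\\
       &\qquad+abc+ab'c'+a'bc'+a'b'c,\\
 \partial_a\Delta&=(b+c')(b'+c)+a'(b+b'+c+c').
\end{aligned}
\end{equation}

Let $v_{ij}$ be the vector with
$v_{ij}\cdot t_i=\rho_{ij}=-v_{ij}\cdot t_j$ that is orthogonal to the
other two $t_k$. Then $V(L)=\sum_e[-v_e/2,v_e/2]$, summed over the six
conorms $e$. The cofactors of the Gram matrix give
\begin{equation}\label{eq:generators}
 |v_e|^2=\frac{e^2\,\partial_e\Delta}{\Delta},\qquad
 v_{01}\cdot v_{23}=\frac{P_a(P_b-P_c)}{\Delta}.
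\end{equation}
Up to sign, the facets are four hexagons $F_0,\dots,F_3$ with centers
$t_i/2$, and three parallelograms $F_a,F_b,F_c$ with centers
$(t_0+t_i)/2$, $i=1,2,3$. Each $F_\eta$ is a zonogon orthogonal to its
center vector. If $h_\eta$ is the \emph{squared} length of that vector,
the area of $F_\eta$ is $2A_\eta\sqrt{h_\eta/\Delta}$, where
\[
\begin{array}{c|c|c|c}
 \text{facet}&\text{generators}&4h_\eta&A_\eta\\\hline
 F_0&a',b',c'&a+b+c&a'b'+a'c'+b'c'\\
 F_1&a',b,c&a+b'+c'&a'b+a'c+bc\\
 F_a&a,a'&b+b'+c+c'&aa'
\end{array}
\]
The face $F_\eta$ degenerates when $A_\eta=0$. The $h_\eta$ are linear
coordinates for the Gram matrix, subject to the single relation
\begin{equation}\label{eq:relation}
 h_0+h_1+h_2+h_3=h_a+h_b+h_c .
\end{equation}
The identities in the next two lemmas are derived for positive conorms
and extend by continuity.

\begin{lemma}[Edges]\label{lem:edges}
There is a number $T$ such that, with $T_a=T-P_bP_c/\Delta$ and its
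relabellings, $|x|^2$ takes the values
\begin{equation}\label{eq:edge}
 q_e(\xi)=(1-\xi)T_b+\xi T_c-\xi(1-\xi)|v_e|^2,\qquad0\le\xi\le1,
\end{equation}
along each edge with generator $e\in\{a,a'\}$. Put
$\av{\phi}_e=\int_0^1\phi(q_e(\xi))\,d\xi$ and $d_e=T-\av q_e$. Then
\begin{equation}\label{eq:depth}
 d_e\le\frac e6+\frac{P_a(P_b+P_c)}{3\Delta},\qquad e\in\{a,a'\}.
\end{equation}
In particular, $d_e\le e/3$ if $e$ is at least its opposite conorm.
\end{lemma}

\begin{proof}
The vertex radii go back to Barnes~\cite{Barnes}. The vertex belonging
to an ordering $(i,j,k,l)$ of the indices is the circumcenter of
$0,t_i,t_i+t_j,t_i+t_j+t_k$. A cyclic shift or reversal of the ordering
gives a congruent tetrahedron. Hence the squared radius depends only on
the pair $\{ik,jl\}$, and we call it $T_a$, $T_b$ or $T_c$ accordingly.
An edge with generator $a$ or $a'$ joins the values $T_b$ and $T_c$,
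which gives~\eqref{eq:edge}. The vertices
$\frac12(t_0+t_1\pm v_{01}+v_{23})$ show that
$T_b-T_c=v_{01}\cdot v_{23}$, so $T$ exists by~\eqref{eq:generators}.

Next, $d_a=P_a(P_b+P_c)/(2\Delta)+|v_a|^2/6$. By~\eqref{eq:det},
$a\,\partial_a\Delta\le\Delta-a'(P_b+P_c)$, and~\eqref{eq:depth}
follows. For the last claim use $\Delta\ge(a+a')(P_b+P_c)$.
\end{proof}

For $A_\eta>0$, let $M_\eta=M_\eta(f)$ be the mean of $f(|x|^2)$ over
$F_\eta$. Cut $F_\eta$ into triangles from its center. The fraction of
the area that lies over the edges with generator $e$ is $w_e=1/2$ in a
parallelogram. In a hexagon with generators $e,m,n$ it is
\begin{equation}\label{eq:weights}
 w_e=\frac{e(m+n)}{2A_\eta}=\frac{e}{2(e+m*n)},\qquad m*n=\frac{mn}{m+n}.
\end{equation}
In each triangle, the square of the dilation factor from the center is
uniformly distributed on $[0,1]$. Therefore
\begin{equation}\label{eq:mean}
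 M_\eta=\sum_ew_e\av{\Phi(h_\eta,\cdot)}_e,\qquad
 \Phi(h,q)=\int_0^1f\bigl((1-U)h+Uq\bigr)\,dU .
\end{equation}

\begin{lemma}[Second moment of a hexagon]\label{lem:second}
Let $f(s)=s$ and $\varpi=P_aP_bP_c/\Delta$. There is a quantity
$\mathcal S$, invariant under relabelling, such that
\[
 6M_0=\mathcal S+4h_0+\frac{a'b'c'-\varpi}{A_0}.
\]
\end{lemma}

\begin{proof}
Sums in this proof are cyclic in $a,b,c$. Put $N=a+b+c$, $m=a'b'c'$ and
$C_a=a'N+bc$. By~\eqref{eq:det},
\[
 \partial_{a'}\Delta=C_b+C_c,\qquad \Delta=NA_0+abc+\sum bc(b'+c').
\]
The hexagon is tiled by three parallelograms. The one generated by
$b',c'$ has area fraction $b'c'/A_0$, and its center is displaced by
$\pm v_{a'}/2$. Thus
\[
 12(M_0-h_0)=\sum|v_{a'}|^2\Bigl(1+\frac{2b'c'}{A_0}\Bigr)
 =\frac1\Delta\sum C_a\Bigl[(b'+c')^2-\frac{2(b'c')^2}{A_0}\Bigr].
\]
Expansion gives
\[
\begin{aligned}
 \sum C_a(b'+c')^2&=(a'+b'+c')\Delta+4Nm-\sum P_a(b+b')(c+c'),\\
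 \sum C_a(b'c')^2&=A_0\Bigl(2Nm+\sum P_bP_c\Bigr)-m(\Delta-abc).
\end{aligned}
\]
The claim follows with
$2\mathcal S=\sum(a+a')-\Delta^{-1}\sum[P_a(b+b')(c+c')+2P_bP_c]$.
\end{proof}

\begin{proposition}[First variation]\label{prop:variation}
Along a $C^1$ curve of Gram matrices with constant determinant, at a
point with nonnegative conorms,
\begin{equation}\label{eq:variation}
 \dot J_f=\frac2{\sqrt\Delta}\sum_\eta A_\eta M_\eta\,\dot h_\eta .
\end{equation}
If $f'>0$, then $J_f$ attains its minimum at each covolume. At every
minimizer there are $\lambda,\mu\in\R$ with
\begin{equation}\label{eq:critical}
 A_i(\mu-M_i)=\lambda=A_j(M_j-\mu),\qquad i=0,1,2,3,\quad j=a,b,c.
\end{equation}
In both formulas, a term with $A_\eta=0$ is zero.
\end{proposition}

\begin{proof}
Changing $f$ near zero does not change $J_f$ near a given lattice, so we
may assume $f\in C^1[0,\infty)$. Represent the curve by inner products
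$G_t$ with $G_0=\mathrm{Id}$ and $\det G_t=1$, and keep $L$ fixed. Up to
a constant, the cost is
$\int_{V(L)}f(\min_{w\in L}(x-w)\cdot G_t(x-w))\,dx$. The matrix
$S=\dot G_0$ has trace zero. Dominated convergence and the divergence
theorem give
\[
 \dot J_f=\int_{V(L)}f'(|x|^2)\,x\cdot Sx\,dx
 =\frac12\int_{\partial V(L)}f(|x|^2)\,\nu\cdot Sx,
\]
where $\nu$ is the outer normal. On $F_\eta$, central symmetry lets us
replace $\nu\cdot Sx$ by
$\sqrt{h_\eta}\,\nu\cdot S\nu=\dot h_\eta/\sqrt{h_\eta}$. This
proves~\eqref{eq:variation}.

With $B(s)=\{|x|^2\le s\}$ we have
\begin{equation}\label{eq:layers}
 J_f(L)=\int_0^\infty f'(s)\bigl(|B_L\cap B(s)|-|V(L)\cap B(s)|\bigr)\,ds,
\end{equation}
and the bracket is nonnegative. If $0\ne w\in L$, then
$|V(L)\cap B(s)|\le\pi s|w|$. By Fatou's lemma, as the shortest vector
tends to zero $J_f$ tends to $\int f'(s)|B_L\cap B(s)|\,ds\le\infty$,
which exceeds every value of $J_f$. Mahler's compactness theorem now
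gives a minimizer.

By~\eqref{eq:det}, $\dot\Delta=4\sum A_\eta\dot h_\eta$. The numbers
$\mu$ and $\lambda$ are Lagrange multipliers for the constraint
$\dot\Delta=0$ and for~\eqref{eq:relation}.
\end{proof}

\section{Comparison of facets}\label{sec:facets}

In this section we prove Theorem~\ref{thm:bain}. Two facets differ
in~\eqref{eq:mean} through their heights, their edges and their edge
weights. The first lemma bounds the effect of the weights by that of
the height. Let $\Phi_1,\Phi_2$ be the partial derivatives of $\Phi$.

\begin{lemma}\label{lem:trade}
Let $f$ be concave and nondecreasing on $(0,T]$. Let $e$ be a generator
of a facet $F_\eta$ with $A_\eta>0$, and put
\[
 h=h_\eta,\qquad k=\Phi_1(h,T),\qquad\gamma(q)=\Phi(h,T)-\Phi(h,q).
\]
Then $\Phi_1(h,q)\ge k$ for $0<q\le T$, and
$0\le\av\gamma_e\le kd_e$. If in addition $f'$ is convex and $f'(T)=0$,
then
\begin{equation}\label{eq:trade}
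 \av\gamma_e\le\tfrac34\,d_e\,\av{\Phi_1(h,\cdot)}_e .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $f'$ is nonincreasing. Put $r=T-h$ and
$D=T-q_e$. Then $D$ is concave in $\xi$, has mean $d_e$, and satisfies
$0\le D\le r$. Integration by parts gives
\begin{equation}\label{eq:phi1}
 \Phi_1(h,q)=\frac{\Phi(h,q)-f(h)}{q-h},
\end{equation}
so $\gamma(h)=kr$. Since $\gamma$ is convex and nonincreasing with
$\gamma(T)=0$, we get $0\le\gamma(T-D)\le kD$.

Under the additional hypotheses, $g(U)=f'(h+Ur)$ is convex with
$g(1)=0$. Let $l$ be the multiple of $1-U$ that agrees with $g$ at
$U=1/3$. Then $(1-3U)(g-l)\ge0$ and $\int_0^1(1-3U)\,l\,dU=0$. Hence
$\int_0^1(1-3U)\,g\,dU\ge0$, which means $\Phi_2(h,T)\le k/2$.

The quotient $\gamma(T-D)/D=\int_0^1\Phi_2(h,T-tD)\,dt$ is convex in
$D$. It is at most $k/2$ at $D=0$ and equals $k$ at $D=r$. The function
$\Phi_1(h,\cdot)$ is convex, and by~\eqref{eq:phi1} its slope at $T$ is
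$(\Phi_2(h,T)-k)/r\le-k/(2r)$. Therefore
\[
 \gamma(T-D)\le\frac k2\Bigl(D+\frac{D^2}r\Bigr),\qquad
 \Phi_1(h,T-D)\ge k\Bigl(1+\frac D{2r}\Bigr).
\]
Favard's inequality~\cite{Favard} states that
$\int_0^1D^2\le\frac43(\int_0^1D)^2$ for nonnegative concave $D$. Also
$\int_0^1D^2\le rd_e$. The average of these two bounds gives
\[
 \av\gamma_e\le\tfrac34kd_e\Bigl(1+\frac{4d_e}{9r}\Bigr)
 \le\tfrac34kd_e\Bigl(1+\frac{d_e}{2r}\Bigr)
 \le\tfrac34d_e\av{\Phi_1(h,\cdot)}_e .\qedhere
\]
\end{proof}

For the rest of this section $f$ is as in Theorem~\ref{thm:bain}.

\begin{lemma}[A hexagon and a parallelogram]\label{lem:hexpar}
If all conorms are positive, then $M_i\le M_j$ for some
$i\in\{0,1,2,3\}$ and $j\in\{a,b,c\}$.
\end{lemma}

\begin{proof}
Relabel so that $a'$ is the smallest conorm and $X=b+c'\ge X'=b'+c$.
Then $X\ge2a'$. The hexagon $F_3$ has generators $a,b,c'$, and
$\delta=h_a-h_3=(X-a')/4\ge X/8$. Its weight $w_a$ satisfies
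$0\le\frac12-w_a\le X/(8a)$, since $b*c'\le X/4$. By~\eqref{eq:det},
\[
 \frac{a(P_b+P_c)}\Delta\le\frac{XX'}{\partial_a\Delta}
 =\frac{XX'}{XX'+a'(X+X')}\le\frac X{X+2a'}\le\frac X{4a'} .
\]
Lemma~\ref{lem:edges} now gives $d_{a'}\le a'/6+X/12\le X/6$ and
$d_a\le a/3$.

Apply Lemma~\ref{lem:trade} to $F_a$. By concavity,
$\Phi(h_3,q)\le\Phi(h_a,q)-k\delta$ for $q\le T$. In the
formula~\eqref{eq:mean} for $M_3$, bound $q_b$ and $q_{c'}$ above by
$T$. We obtain
\[
 M_a-M_3\ge k\delta-(\tfrac12-w_a)\av\gamma_a-\tfrac12\av\gamma_{a'}
 \ge k\Bigl(\frac X8-\frac X{24}-\frac X{12}\Bigr)=0.\qedhere
\]
\end{proof}

\begin{lemma}[Two hexagons]\label{lem:hexhex}
Suppose that $A_0>0$, that $\min(b-b',c-c')\ge|a-a'|$, and that
$\delta=h_0-h_1=\frac14(b-b'+c-c')>0$. Then $M_1<M_0$.
\end{lemma}

\begin{proof}
Write $f(s)=f'(T)s+\tilde f(s)$. We treat the two summands separately.

\emph{Step 1. The linear part.}
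For $y\ge b'$ and $z\ge c'$ put $A=a'y+a'z+yz>0$ and
$\phi(y,z)=y+z-(a'yz-\varpi)/A$. By Lemma~\ref{lem:second}, the cost
$s$ has $6(M_0-M_1)=\phi(b,c)-\phi(b',c')$. Since $abc\le\Delta$, we
have $\varpi\le a'b'c'\le a'yz$. Hence
\[
 \partial_y\phi=1-\frac{(a'z)^2+\varpi(a'+z)}{A^2}\ge1-\frac{a'z}A\ge0 .
\]
By symmetry $\partial_z\phi\ge0$. So $M_0\ge M_1$ for the linear part.

\emph{Step 2. Edges and weights.}
Match the generators $a',b',c'$ of $F_0$ with the generators $a',b,c$
of $F_1$. With $\Sigma=a+a'+b+b'$, formulas~\eqref{eq:det}
and~\eqref{eq:generators} give
\[
\begin{aligned}
 \Delta(|v_c|^2-|v_{c'}|^2)
 &=cc'(c-c')\Sigma+c^2(a+b')(a'+b)-c'^2(a+b)(a'+b')\\
 &\ge c'^2\bigl[(c-c')\Sigma+(a-a')(b-b')\bigr]\ge0 .
\end{aligned}
\]
Thus $q_c\le q_{c'}$ and $d_{c'}\le d_c\le c/3$. Likewise
$q_b\le q_{b'}$ and $d_{b'}\le b/3$. Both $b+b'$ and $c+c'$ are at least
$a-a'$, so~\eqref{eq:det} gives $\Delta\ge2a(P_b+P_c)$. Hence
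$d_{a'}\le a'/3$ by~\eqref{eq:depth}.

For $e\in\{a',b',c'\}$, let $w_e$ be the weight in $F_0$ and
$\tilde w_e$ the weight of the matched generator in $F_1$. The function
$m*n$ is nondecreasing and $1$-Lipschitz in each variable. For the
weights with $w_e>0$, \eqref{eq:weights} therefore gives
\[
 \frac{w_{a'}}{\tilde w_{a'}}=\frac{a'+b*c}{a'+b'*c'}\le1+\frac{4\delta}{a'},
 \qquad
 \frac{w_{c'}}{\tilde w_{c'}}=\frac{1+(a'*b)/c}{1+(a'*b')/c'}\le1+\frac{4\delta}c,
\]
and similarly for $b'$. In all cases
\begin{equation}\label{eq:shift}
 (w_e-\tilde w_e)\,d_e\le\tfrac43\,\delta\,\tilde w_e .
\end{equation}

\emph{Step 3. The part $\tilde f$.}
All hypotheses of Lemma~\ref{lem:trade} hold for $\tilde f$ and $F_0$,
and $k>0$. Replace the edges of $F_1$ by those of $F_0$, which does not
lower $M_1$. Then use
$\Phi(h_1,q)\le\Phi(h_0,q)-\delta\Phi_1(h_0,q)$. Both families of
weights sum to one, so
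\[
 M_0(\tilde f)-M_1(\tilde f)\ge\sum_{e\in\{a',b',c'\}}
 \Bigl[\delta\,\tilde w_e\av{\Phi_1(h_0,\cdot)}_e
       -(w_e-\tilde w_e)\av\gamma_e\Bigr].
\]
Every term is nonnegative by~\eqref{eq:trade} and~\eqref{eq:shift}.
Some $e$ has $\tilde w_e\ge w_e$ and $\tilde w_e>0$, and its term is
positive.
\end{proof}

\begin{lemma}[Three rhombi]\label{lem:rhombi}
Let $L$ be a minimizer of $J_f$ with $a=a'\ge b=b'\ge c=c'$. Then $a=b$.
\end{lemma}

\begin{proof}
Put $\tau=a+b+c=h_a+h_b+h_c$. Then $h_a=(\tau-a)/2$, the four hexagons
have $h_i=\tau/4$, and $\Delta=16h_ah_bh_c$. By~\eqref{eq:generators},
$F_a$ is a rhombus with squared half-diagonals $T_b-h_a=a^2/(4h_b)$ and
$T_c-h_a=a^2/(4h_c)$. Parametrize all three rhombi by
$|\xi|+|\zeta|\le1$, and put $X=\xi^2$, $Y=\zeta^2$, $Z=1-X-Y$. The
squared radii on them are
\[
 Q_a=Zh_a+XT_b+YT_c,\quad Q_b=Zh_b+XT_a+YT_c,\quad Q_c=Zh_c+XT_a+YT_b .
\]
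Suppose that $a>b$, so that $h_a<h_b$.

\emph{Case 1. $c=0$.}
Here $b>0$ and $\lambda=0$, so~\eqref{eq:critical} gives $M_a=M_b$. But
$T_a=T_b$, and hence $Q_a<Q_b$ almost everywhere. This is a
contradiction.

\emph{Case 2. $c>0$.}
Let $R(z)=(z-h_a)(z-h_b)(z-h_c)$. For small $t>0$ the polynomial
$R(z)-tz$ has three distinct positive roots, with the same sum and
product as before. They are the heights of a lattice of the same form
and covolume, with $a>b>c>0$. It suffices to prove $\dot J_f<0$ at each
such lattice, to which the notation now refers.

We have $\dot h_j=h_j/R'(h_j)$. By~\eqref{eq:variation}, $\dot J_f$ has
the sign of $\sum\omega_jM_j$, where
$\omega_j=h_j(\tau-2h_j)^2/R'(h_j)$. The weights $\omega_a$ and
$\omega_c$ are positive. The second divided differences of
$z(\tau-2z)^2$ and $z^2(\tau-2z)^2$ give
\[
 \sum\omega_j=0,\qquad\sum\omega_jh_j=-(ab+bc+ca).
\]
The formulas for the half-diagonals give
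\[
 \omega_a(T_a-T_b)=\omega_c(T_b-T_c)=\varepsilon,\qquad
 \varepsilon=\frac{a^2c^2}{4h_b(h_c-h_a)} .
\]
By concavity of $f$,
\begin{equation}\label{eq:three}
 \sum\omega_jf(Q_j)\le f'(Q_b)\sum\omega_jQ_j
 =f'(Q_b)\bigl[\varepsilon(Y-X)-(ab+bc+ca)Z\bigr].
\end{equation}

We claim that, with integrals over $|\xi|+|\zeta|\le1$,
\begin{equation}\label{eq:pairing}
 \int f'(Q_b)(Y-X)\le\frac{h_c-h_a}{h_c}\int f'(Q_b)Z .
\end{equation}
The factor $f'(Q_b)$ is a positive decreasing function of
$X/h_a+Y/h_c$. We may therefore replace it by the indicator of a
sublevel set of this expression. Write $(X,Y)=U(X_0,Y_0)$ with
$\sqrt{X_0}+\sqrt{Y_0}=1$, so that $U$ is uniform on $[0,1]$. Pair the
rays through $(X_0,Y_0)$ and $(Y_0,X_0)$, where $Y_0\ge X_0$. The
sublevel set cuts them at $U_1$ and $U_2$ with
$1\ge U_1\ge U_2\ge U_1h_a/h_c$. The pair contributes
\[
 \tfrac12(Y_0-X_0)(U_1^2-U_2^2)\le\frac{h_c-h_a}{h_c}\cdot\frac{U_1+U_2}2
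\]
to the integral of $Y-X$. Since $Z\ge1-U$, it contributes at least
$(U_1+U_2)/2$ to the integral of $Z$. This proves~\eqref{eq:pairing}.

Finally, $\varepsilon(h_c-h_a)/h_c=a^2c^2/((a+b)(a+c))<ac$. Integrating
\eqref{eq:three} gives $\sum\omega_jM_j<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bain}]
Let $L$ be a minimizer, which exists by
Proposition~\ref{prop:variation}.

Suppose that some $A_i$ vanishes. After relabelling, $b'=c'=0$. Then
$t_1$ is orthogonal to $t_2,t_3$, and $V(L)$ is a right prism. For a
small $w\ne0$ in the plane of $t_2,t_3$, this prism is also a
fundamental domain for the lattice $L'$ with basis $t_1+w,t_2,t_3$. Its
points near $t_1/2+w$ are closer to $t_1+w$ than to $0$. Hence
$J_f(L')<J_f(L)$, a contradiction. So $A_0,\dots,A_3>0$.

If $\lambda<0$ in~\eqref{eq:critical}, then all conorms are positive
and $M_j<\mu<M_i$ for all $i,j$. Lemma~\ref{lem:hexpar} excludes this,
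so $\lambda\ge0$.

Relabel so that $|a-a'|$ is the least of the three differences of
opposite conorms, and so that $b\ge b'$ and $c\ge c'$. Then
$A_1\ge A_0$, and
\[
 M_1=\mu-\lambda/A_1\ge\mu-\lambda/A_0=M_0 .
\]
By Lemma~\ref{lem:hexhex}, $b=b'$ and $c=c'$, and then also $a=a'$.
By Lemma~\ref{lem:rhombi} we can relabel and rescale so that
$a=b=\kappa$ and $c=2-\kappa$, with $1\le\kappa\le2$. These are the
conorms of $\Lambda_\kappa$.
\end{proof}

\section{Comparison along the Bain path}\label{sec:path}

We now compare the lattices $L_\kappa=\kappa^{-1/6}\Lambda_\kappa$,
which all have covolume $4$. Put
\[
 \beta=1-p/2,\qquad I_\beta(\kappa)=2J_p(L_\kappa),\qquad
 \Gamma(\beta)=I_\beta(2)-I_\beta(1).
\]
Thus $I_\beta$ corresponds to $f'(s)=s^{-\beta}$.

\begin{proposition}\label{prop:path}
The function $\Gamma$ has a zero $\beta_*\in(2.4975,2.499)$. The set of
minimizers of $I_\beta$ on $[1,2]$ is $\{1\}$ for $\beta<\beta_*$, is
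$\{1,2\}$ for $\beta=\beta_*$, and is $\{2\}$ for $\beta>\beta_*$.
\end{proposition}

Write $y=2-\kappa$, $u=(2+\kappa)/4$ and $\sigma=\kappa^{1/3}$. For
$\kappa<2$ the facets of $V(\Lambda_\kappa)$ are as follows.
\[
\begin{array}{c|c|c|c|c}
 &\text{number}&h_\eta&A_\eta&\text{area}\\\hline
 \text{hexagon }F_0&8&u&\kappa(4-\kappa)&\frac12(4-\kappa)\sqrt{\kappa u}\\
 \text{rhombus }F_a&4&1&\kappa^2&\frac12\kappa^{3/2}\\
 \text{square }F_c&2&\kappa&y^2&\frac12y^2
\end{array}
\]
The hexagon has weights $(w_a,w_b,w_c)=(1,1,y)/(4-\kappa)$. The largest
squared radius is $T_b=1+\kappa^2/4$, and
\[
 q_a=q_b=1+\tfrac14\bigl(\kappa^2(1-\xi)^2+\kappa\xi^2\bigr),\qquad
 q_c=T_b-\tfrac12y^2\xi(1-\xi).
\]
We have
\begin{equation}\label{eq:ell}
 q_c\ge q_a\ge\ell:=1+\frac{\kappa^2}{4(1+\kappa)}
 \ge\max\Bigl\{1+\frac{\kappa-1}3,\ 1.05\,\sigma\Bigr\}.
\end{equation}
For the last bound, note that $\ell/\sigma$ decreases on $[1,2]$ to
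$\frac43\,2^{-1/3}>1.05$.

Rescaling in~\eqref{eq:variation} gives
\begin{equation}\label{eq:path}
 \frac d{d\kappa}J_f(L_\kappa)
 =\frac{(\kappa-1)(4-\kappa)M_0+y^2M_c-\kappa M_a}{3\kappa},
\end{equation}
where the means are those of $f(|x|^2/\sigma)$ on the facets of
$V(\Lambda_\kappa)$. The three coefficients sum to zero. Let
$\psi_\eta(s)$ be the fraction of $F_\eta$ on which $|x|^2>s$, and put
\[
 K=(\kappa-1)(4-\kappa)\psi_0+y^2\psi_c-\kappa\psi_a,\qquad
 k_\kappa(s)=\frac{K(\sigma s)}{3\kappa}.
\]
Then the derivative in~\eqref{eq:path} equals $\int f'k_\kappa\,ds$. The
support of $k_\kappa$ lies in
$[u/\sigma,T_b/\sigma]\subseteq[3/4,2^{2/3}]$.

By~\eqref{eq:mean}, the means of $|x|^2$ on $F_a$, $F_c$ and $F_0$ are
\[
 1+\frac{\kappa(\kappa+1)}{24},\qquad\kappa+\frac{y^2}{12},\qquad
 \frac{60+20y-13y^2+2y^3}{24(4-\kappa)} .
\]
It follows that
\begin{equation}\label{eq:quadratic}
 I_0'(\kappa)=\int k_\kappa\,ds=\frac{(\kappa-1)y^2}{9\kappa^{4/3}},\qquad
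 \Gamma(0)=3\cdot2^{-1/3}-\frac{19}8 .
\end{equation}

\begin{lemma}[Sign of the kernel]\label{lem:kernel}
Let $1<\kappa<2$. Then $k_\kappa(s)\ge0$ for $s\ge1.05$. Moreover, there
is a function $G_\kappa\ge0$, supported in $[3/4,2^{2/3}]$, such that for
all real $\beta$
\begin{equation}\label{eq:G}
 I_\beta'(\kappa)=I_0'(\kappa)-\beta\int s^{-\beta-1}G_\kappa(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We show that $K$ changes sign once. For $s\ge1$ put
$\chi(q)=(q-s)_+/(q-u)$. This is nondecreasing in $q>u$ and convex in
$s$. By~\eqref{eq:mean},
$\psi_\eta(s)=\sum w_e\av{(q-s)_+/(q-h_\eta)}_e$ when $s\ge h_\eta$.

For $s\ge\kappa$ we obtain
\[
 K=y\bigl(\av\chi_c-\av\chi_a\bigr)
 +y^2(\kappa-u)\Bigl\langle\frac\chi{q-\kappa}\Bigr\rangle_c
 -\frac{\kappa y}4\Bigl\langle\frac\chi{q-1}\Bigr\rangle_a .
\]
The first term is nonnegative by~\eqref{eq:ell}. In the other two, use
the polar angle $\varphi$ about the center of $F_c$ or $F_a$, for which
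$(q-h_\eta)\,d\varphi=\frac12|F_\eta|\,d\xi$. Their sum becomes
\[
 (3\kappa-2)\int_0^{\pi/2}\chi(\hat q_c)\,d\varphi
 -\frac y{\sqrt\kappa}\int_0^{\pi/2}\chi(\hat q_a)\,d\varphi,
\]
where
\[
 \hat q_c=T_b-\frac{y^2}4\Bigl(1-\frac1{(\cos\varphi+\sin\varphi)^2}\Bigr),\quad
 \hat q_a=T_b-\frac{\kappa^2}4\Bigl(1-\frac1{(\cos\varphi+\sqrt\kappa\sin\varphi)^2}\Bigr).
\]
Since $\hat q_c\ge\hat q_a$ and $3\kappa-2\ge y/\sqrt\kappa$, we have
$K\ge0$ on $[\kappa,\infty)$.

For $1\le s\le\kappa$,
\[
 K=y^2+(\kappa-1)y\av\chi_c
 -y\Bigl\langle\chi\cdot\Bigl(1+\frac\kappa{4(q-1)}\Bigr)\Bigr\rangle_a .
\]
Here $\av\chi_c$ is affine in $s$, because $q_c\ge\kappa$. So $K$ is
concave on $[1,\kappa]$.

For $s\le1+(\kappa-1)/3$, the ball $B(s)$ misses the squares.
By~\eqref{eq:ell} it meets each other facet in a full disc or not at
all. Hence
\[
 K=\frac{2\pi}{\sqrt\kappa}\Bigl[(s-1)_+-\frac{\kappa-1}{\sqrt u}(s-u)_+\Bigr].
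\]
This expression is nonpositive up to its zero
$s_\kappa=1+(\kappa-1)y/(4(\sqrt u-1+y))$. From $1-y/7\le\sqrt u\le1$
and the concavity of the cube root,
\[
 \tfrac14(\kappa-1)\le s_\kappa-1\le\tfrac7{24}(\kappa-1),\qquad
 \tfrac14(\kappa-1)\le\sigma-1\le\tfrac13(\kappa-1).
\]
Concavity on $[s_\kappa,\kappa]$ now gives $K\ge0$ on
$[s_\kappa,\infty)$. Since $s_\kappa<1.05\,\sigma$, the first claim
follows.

The function $K$ is affine on $[1,\sigma]$ and nonpositive at the
midpoint of this interval, so $\int_0^1k_\kappa\le0$. Put
$G_\kappa(s)=-\int_0^sk_\kappa$ for $s<1$ and
$G_\kappa(s)=\int_s^\infty k_\kappa$ for $s\ge1$. The single sign
change, together with $\int_0^1k_\kappa\le0\le\int_0^\infty k_\kappa$,
shows that $G_\kappa\ge0$. Integration by parts gives~\eqref{eq:G}.
\end{proof}

The next lemma uses the simplest case of the variation diminishing
property of the power kernel~\cite{Karlin}.

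\begin{lemma}[Single crossing]\label{lem:crossing}
Let $1\le\kappa<\kappa'\le2$. There is $s_0>0$ such that
$s_0^\beta\bigl(I_\beta(\kappa')-I_\beta(\kappa)\bigr)$ is strictly
decreasing in $\beta$.
\end{lemma}

\begin{proof}
Put $g(s)=|V(L_\kappa)\cap B(s)|-|V(L_{\kappa'})\cap B(s)|$. Formulas
\eqref{eq:layers} and~\eqref{eq:path} hold for all $f$, so
$g(s)=\int_\kappa^{\kappa'}k_t(s)\,dt$. Thus $g\ge0$ for $s\ge1.05$.

For $s\le1.05$, the facets cut disjoint caps from $B(s)$,
by~\eqref{eq:ell}. The volume of a cap at squared height $h$ has
derivative $\pi(\sqrt s-\sqrt h)_+$ in $s$. The squared heights of
$L_\kappa$ are $u/\sigma$, $1/\sigma$ and $\sigma^2$. With primes for
$L_{\kappa'}$, they satisfy
\[
 u/\sigma<u'/\sigma'\le1/\sigma'<1/\sigma\le\sigma^2<\sigma'^2 .
\]
So on $[0,1.05]$ the function $g'/\pi$ is piecewise affine in $\sqrt s$.
It is zero at first, and its slopes after these six points are
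$-8,0,4,0,-2,0$. Hence $g$ is not identically zero, and the part of
$[0,1.05]$ where $g'>0$ is an interval.

Since $g(0)=0$ and $g(1.05)\ge0$, there is $s_0>0$ with
$(s-s_0)g(s)\ge0$ for all $s$. The quantity in the statement is
$\int(s/s_0)^{-\beta}g(s)\,ds$, and its derivative in $\beta$ is negative.
\end{proof}

\begin{lemma}[The exponent $p=-3$]\label{lem:solid}
On every closed subinterval of $[1,2]$, the function $I_{5/2}$ attains
its minimum at an endpoint. On $[7/4,2]$ it satisfies
$I_{5/2}'(\kappa)\le-0.008\,y$.
\end{lemma}

\begin{proof}
Here $f(s)=-\frac23s^{-3/2}$, and
$\sqrt{h_\eta}\int_{F_\eta}|x|^{-3}$ is the solid angle $\Omega_\eta$ of
$F_\eta$. Put
\[
 \theta_1=\arccos\frac{2\sqrt\kappa}{2+\kappa},\qquad
 \theta_2=\arccos\frac2{2+\kappa}.
\]
The radial projection of $F_a$ is a spherical rhombus with angles
$2\theta_1$ and $2\theta_2$. That of $F_c$ has four angles $2\theta_1$.
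Thus
\[
 \Omega_a=4\theta_1+4\theta_2-2\pi,\qquad\Omega_c=8\theta_1-2\pi,\qquad
 4\Omega_0=2\pi-2\Omega_a-\Omega_c .
\]
Formula~\eqref{eq:path} becomes
\[
 I_{5/2}'=\frac4{9\kappa}\Bigl(\Omega_a-\Omega_c-\frac{\kappa-1}u\,\Omega_0\Bigr)
 =\frac{16\,n(\kappa)}{3\kappa(2+\kappa)},\qquad
 n=\kappa\theta_2-y\theta_1-\frac{2\pi}3(\kappa-1).
\]
We have $n(1)=n(2)=0$ and
\[
 \theta_1'=\frac{-y}{(2+\kappa)\sqrt{\kappa(4+\kappa^2)}},\qquad
 \theta_2'=\frac2{(2+\kappa)\sqrt{\kappa(4+\kappa)}} .
\]
With $m=\frac2{2+\kappa}+\frac2{4+\kappa}$, a second differentiation
gives $n''=m\,\theta_2'\,(1-W)$, where
\[
 W=\frac12\cdot\frac ym\cdot\sqrt{\frac{4+\kappa}{4+\kappa^2}}\cdot
 \Bigl(3+\frac y{2+\kappa}+\frac y{2\kappa}+\frac{\kappa y}{4+\kappa^2}\Bigr).
\]
The three nonconstant factors decrease on $[1,2]$. For $y/m$ this holds
because its logarithmic derivative is at most $-1+\frac13$. Hence $n'$
first decreases and then increases, and it cannot take the signs
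$-,+,-$ in this order. As $n(1)=n(2)=0$, no negative value of $n$ is
followed by a positive one. This proves the first claim.

On $[7/4,2]$ we have $W\le\frac12\cdot\frac3{10}\cdot4<1$, so $n$ is
convex there. Numerical Lemma~\ref{num:angle} gives $n\le-0.012\,y$ on
this interval. The second claim follows from $3\kappa(2+\kappa)\le24$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Numerical Lemma~\ref{num:threshold} gives a zero $\beta_*$ in the
stated interval. We claim that
\begin{equation}\label{eq:barrier}
 I_{\beta_*}(\kappa)>I_{\beta_*}(1)=I_{\beta_*}(2),\qquad1<\kappa<2 .
\end{equation}

\emph{Case 1. $1<\kappa\le7/4$.}
By Lemma~\ref{lem:solid} and Numerical Lemma~\ref{num:threshold},
\[
 I_{5/2}(7/4)-I_{5/2}(1)\ge\frac{0.008}{32}+\Gamma(5/2)>0 .
\]
The first claim of Lemma~\ref{lem:solid} then gives
$I_{5/2}(\kappa)\ge I_{5/2}(1)$. Since $\beta_*<5/2$,
Lemma~\ref{lem:crossing} gives~\eqref{eq:barrier}.

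\emph{Case 2. $7/4\le\kappa<2$.}
For $s\ge3/4$ we have
$\beta_*s^{-\beta_*-1}\ge0.99\cdot\frac52s^{-7/2}$. By~\eqref{eq:G},
\eqref{eq:quadratic} and Lemma~\ref{lem:solid},
\[
 I_{\beta_*}'\le0.01\,I_0'+0.99\,I_{5/2}'
 \le\Bigl(\frac{0.01}{36}-0.99\cdot0.008\Bigr)y<0 .
\]
Integration up to $2$ gives~\eqref{eq:barrier}.

Now apply Lemma~\ref{lem:crossing} to~\eqref{eq:barrier}. For
$\beta<\beta_*$ it gives $I_\beta(\kappa)>I_\beta(1)$ on $(1,2]$. For
$\beta>\beta_*$ it gives $I_\beta(\kappa)>I_\beta(2)$ on $[1,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p_*=2-2\beta_*$. For $p<2$ the function $f'(s)=\frac12s^{p/2-1}$
satisfies the hypotheses of Theorem~\ref{thm:bain}, and
Proposition~\ref{prop:path} identifies the minimizers. For $p\ge2$
apply~\cite[Theorem~1.1]{Luo} and~\eqref{eq:polar}.
\end{proof}

\section{Appendix: Numerical Computations}\label{app}

The two lemmas below require only a few values of elementary functions.

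\begin{numlemma}[The derivative at $\kappa=7/4$]\label{num:angle}
One has $n(7/4)<-0.003$.
\end{numlemma}

\begin{proof}
At $\kappa=7/4$ we have
$\theta_1=\frac\pi4+\frac12\arcsin\frac1{225}>0.7876$ and
$\theta_2=\arccos\frac8{15}<1.0083$. Hence
$n(7/4)<1.7646-0.1969-1.5707=-0.003$.
\end{proof}

\begin{numlemma}[The threshold]\label{num:threshold}
One has
\[
 \Gamma(2.4975)>0>\Gamma(2.499),\qquad\Gamma(5/2)>-5\cdot10^{-6}.
\]
\end{numlemma}

\begin{proof}
Put $R_k(L)=\int_{S^2}\varrho_L^{-k}$. By~\eqref{eq:polar},
\begin{equation}\label{eq:gamma-k}
 \Gamma\Bigl(\frac{k+5}2\Bigr)=\frac{2\,(R_k(L_2)-R_k(L_1))}{k(k+3)},\qquad k\ge1 .
\end{equation}
A facet $F$ with center $x_F$ and squared height $h$ contributes
$R_k(F)=\sqrt h\int_F|x|^{-k-3}$. Suppose that all its edges are at
squared distance $\ell$ from the origin. The planar divergence theorem
for $|x|^{-k-1}(x-x_F)$ gives
\[
 (k+1)\,h\,R_k(F)=(k-1)R_{k-2}(F)+\sqrt{h(\ell-h)}\int_{\partial F}|x|^{-k-1}.
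\]
On an edge, $|x|^2=\ell+t^2$ in terms of arc length $t$.

For $L_1$ we have $\ell=9/8$ and $|t|\le8^{-1/2}$. The six squares have
$h=1$ and total solid angle $24\arcsin\frac19$, and the eight hexagons
have $h=3/4$. For $\Lambda_2=2^{1/6}L_2$, all twelve rhombi have $h=1$,
$\ell=4/3$ and $-6^{-1/2}\le t\le(2/3)^{1/2}$. Put
$\alpha_1=\arctan\frac13$, $\alpha_2=\arcsin\frac19$ and
$\alpha_3=\arctan\sqrt2$. The recurrence gives
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|lc|lc}
 k&R_k(L_1)&&R_k(L_2)&\\\hline
 1&40\alpha_1&12.87002218&2^{1/6}\cdot12\alpha_3&12.86767978\\
 2&\frac{16\pi+32\sqrt5}9-\frac83\alpha_2&13.23860815
  &2^{1/3}\bigl(\frac{4\pi}3+4+\frac4{\sqrt3}\bigr)&13.22689218\\
 3&\frac{308}9\alpha_1+\frac83&13.67768564
  &\frac{33\sqrt2}4\alpha_3+\frac52&13.64592917\\
 4&\frac{64\pi}{45}+\frac{9184\sqrt5}{2025}-\frac{56}{15}\alpha_2&14.19362819
  &2^{2/3}\bigl(\frac{4\pi}5+4+\frac{62}{15\sqrt3}\bigr)&14.12732208
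\end{array}
\]
with errors below $10^{-8}$ in the decimals. By~\eqref{eq:quadratic},
$610157.7<10^8\Gamma(0)<610157.9$.

Put $H(\beta)=10^8(\Gamma(0)-\Gamma(\beta))/\beta$ and $H_j=H(j/2)$.
By~\eqref{eq:gamma-k}, with errors below one,
\[
 H_6\approx242426,\qquad H_7\approx241279,\qquad
 H_8\approx240752,\qquad H_9\approx240838 .
\]
Integrating~\eqref{eq:G} in $\kappa$ gives
$H(\beta)=\int s^{-\beta-1}G(s)\,ds$, with $G\ge0$ supported in
$[3/4,2^{2/3}]$. So $H$ is convex, and its second differences are
\[
 D_j=H_{j-1}-2H_j+H_{j+1}=\int s^{-(j+1)/2}(1-s^{-1/2})^2\,G(s)\,ds .
\]
On the support of $G$ we have $(1-s^{-1/2})^2\le1/20$ and
$\sqrt s\le2^{1/3}$. Hence
\[
 0\le D_6-2D_7+D_8\le D_6/20,\qquad0\le D_5\le2^{1/3}D_6 .
\]
The values above give $|D_7-620|<4$ and $|D_8-613|<4$. It follows that
\[
 615<D_6<673,\qquad244185<H_5<244249,\qquad H_4-H_5<2700 .
\]
By convexity and $H_6<H_5$, we have $H(2.499)\ge H_5$ and
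$H(2.4975)\le H_5+2700/200$. Therefore
\[
 2.4975\,H(2.4975)<610050,\qquad2.499\,H(2.499)>610210,\qquad
 2.5\,H_5<610630 .
\]
The three claims follow from
$10^8\Gamma(\beta)=10^8\Gamma(0)-\beta H(\beta)$.
\end{proof}

\end{document}
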